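\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spat}{sp}

\title[Superpatterns in High Dimension]{Superpatterns in High Dimension:\\
The Counting Bound and the Online/Offline Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

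\begin{document}

\begin{abstract}
A $d$-permutation is a finite set carrying $d$ linear orders. By counting, a
$d$-permutation that contains every pattern of size $k$ has at least $(k/e)^d$
points. For ordinary permutations ($d=2$), Arratia conjectured that this bound is
sharp, and Alon conjectured that a random permutation contains all patterns as soon
as it contains the monotone one. We prove that both predictions are correct up to a
factor tending to $1$ as $d\to\infty$: a uniformly random $d$-permutation of size
$(1+o_d(1))(k/e)^d$ contains every pattern of size $k$ with high probability. For
containing almost all patterns, the optimal size is $(1+e^{-\Theta(d)})(k/e)^d$.
Online embedding behaves very differently: a typical pattern requires a stream that
is longer by a factor exponential in $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

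A \emph{$d$-permutation} of size $k$ is a $k$-element set with linear orders
$<_1,\dots,<_d$, considered up to isomorphism. Write $\Pi^d_k$ for the set of
these, so that $|\Pi^d_k|=(k!)^{d-1}$ and $\Pi_k^2$ is the set of ordinary
permutations. A finite subset of $\R^d$ with no ties in any coordinate is a
$d$-permutation. In particular, $n$ independent uniform points of a box form a
uniformly random element of $\Pi^d_n$, which we denote by $\sigma_n$; see
\cite{BL} for background. We say that $\sigma$ \emph{contains} the pattern
$\pi\in\Pi_k^d$ if some $k$ points of $\sigma$ induce $\pi$, and that $\sigma$
\emph{avoids} $\pi$ otherwise. If $\sigma$ contains every $\pi\in\Pi^d_k$, it is
\emph{$k$-universal}, or a \emph{superpattern}. Let $\spat_d(k)$ be the least size
of a $k$-universal $d$-permutation.

A host of size $n$ has only $\binom nk\le n^k/k!$ subsets of size $k$. This gives
the \emph{counting bound} and its counterpart for a single pattern:
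\begin{equation}\label{eq:counting}
 \spat_d(k)\ge (k/e)^d,
 \qquad
 \PP[\sigma_n\text{ contains }\pi]\le \frac{n^k}{(k!)^d}\le(2\pi k)^{-d/2}
 \quad\text{for }n\le (k/e)^d .
\end{equation}

Two conjectures from 1999 have guided the study of the case $d=2$
\cite{Arratia}. Arratia conjectured that the counting bound is asymptotically sharp.
Alon conjectured that $\sigma_n$ becomes $k$-universal at $n=(1/4+o(1))k^2$, the
length at which it first contains the monotone pattern. Chroman, Kwan, and Singhal
\cite{CKS} refuted Arratia's conjecture by a factor of $1.000076$. Miller
\cite{Miller} constructed superpatterns of length $(1/2+o(1))k^2$, and He and Kwan
\cite{HK} proved that random permutations of length $2000k^2\log\log k$ are
universal. For induced-universal graphs, on the other hand, Alon \cite{Alon}
proved the analogues of both conjectures.

Recently, Altschuler, Dubroff, and Tikhomirov \cite{ADT} analyzed the online
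version of the embedding problem for $d=2$. They found that the online threshold
depends on the pattern to first order, and asked how the gap between the online and
offline thresholds varies with the pattern. The obstacle is that the offline
threshold of a general pattern is hard to locate. In this paper we locate it, for
all patterns at once, when the dimension is large.

\subsection{Universality at the counting bound}
Throughout, $d$ is fixed and $k\to\infty$. Our main result is the following.

\begin{theorem}[All patterns]\label{thm:all}
There is an absolute constant $C$ such that the following holds for every $d\ge3$
and all sufficiently large $k$. If
\[
 n\ \ge\ \Big(1+C\,\frac{(\log d)^{3/2}}{\sqrt d}\Big)\Big(\frac ke\Big)^d,
\]
then every $\pi\in\Pi^d_k$ satisfies
\begin{equation}\label{eq:tail}
 \PP[\sigma_n\text{ avoids }\pi]\le \exp(-k^{d/2}).
\end{equation}
Consequently, $\sigma_n$ is $k$-universal with probability $1-o(1)$.
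\end{theorem}

Together with \eqref{eq:counting}, this shows that each of the following equals
$(1+o_d(1))(k/e)^d$: the size of the smallest superpattern, the threshold for a
random host to be universal, and the threshold for a random host to contain any one
prescribed pattern. Thus the conjectures of Arratia and Alon both hold
asymptotically in high dimension, and random hosts are asymptotically optimal
superpatterns.

\begin{remark}
The content of the theorem is its constant. For $d\ge3$, a short argument gives
universality at size $2^{d+1}k^d$ (Lemma~\ref{lem:crude}), which exceeds the
counting bound by a factor exponential in $d$. The closest earlier result concerns
the monotone pattern, in which all $d$ orders agree. Bollob\'as and Winkler
\cite{BW} showed that the longest chain in $\sigma_n$ has size
$(c_d+o(1))n^{1/d}$ with $c_d\to e$. Their estimates determine the threshold
$(k/c_d)^d$ of this one pattern up to a factor $O(\sqrt d)$.
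\end{remark}

\subsection{Typical patterns}
For almost all patterns the error term is far smaller. We determine it up to a
constant in the exponent, for random hosts and for optimal hosts alike.

\begin{theorem}[Almost all patterns]\label{thm:typical}
There are absolute constants $c,d_0>0$ such that the following hold for all
sufficiently large $k$.
\begin{enumerate}
\item Let $d\ge d_0$ and $n\ge(1+e^{-cd})(k/e)^d$. Then \eqref{eq:tail} holds for a
$1-o(1)$ fraction of $\pi\in\Pi_k^d$. With probability $1-o(1)$, the host
$\sigma_n$ contains all of these patterns.
\item Let $d\ge2$ and $n\le(1+e^{-16d})(k/e)^d$. Then every $\sigma\in\Pi_n^d$
contains at most a $2\exp(-e^{-16d}k)$ fraction of $\Pi_k^d$.
\end{enumerate}
\end{theorem}

The second part extends the theorem of \cite{CKS} to every dimension, with a weaker
constant when $d=2$. It shows that the error term in Theorem~\ref{thm:all} cannot be
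removed for any fixed $d$.

\subsection{The online/offline gap}
The model of \cite{ADT} extends to dimension $d$ as follows. Label $\pi$ by
$[k]=\{1,\dots,k\}$ so that $<_1$ is the usual order, and reveal independent uniform
points $P_1,P_2,\dots$ of $[0,1]^{d-1}$ one at a time. An online embedding is a
sequence of stopping times $\tau_1<\dots<\tau_k$ such that the points
$(\tau_v,P_{\tau_v})$ almost surely induce $\pi$. Let $\beta(\pi)$ be the infimum of
$\E\tau_k$, let $n_c(\pi)$ be the least $n$ with
$\PP[\sigma_n\text{ contains }\pi]\ge1/2$, and set
\[
 g_d:=\limsup_{k\to\infty}\ \max_{\pi\in\Pi_k^d}\frac{\beta(\pi)}{n_c(\pi)} .
\]
Determining $g_2$ is posed as a problem in \cite{ADT}.

\begin{theorem}[Exponential gap]\label{thm:online}
For every $d\ge2$, a $1-o(1)$ fraction of $\pi\in\Pi_k^d$ satisfy
$\beta(\pi)\ge e^{d/20}(k/e)^d$. For these patterns
$\beta(\pi)/n_c(\pi)\ge(1-o_d(1))\,e^{d/20}$. Moreover,
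\[
 (1-o_d(1))\,(e/2)^d\ \le\ g_d\ \le\ e^d .
\]
\end{theorem}

By comparison, Baryshnikov and Gnedin \cite{BG} showed that a chain of expected size
$k$ can be selected online from a stream of length $(1+o(1))\,d!\,(k/d)^d$, which is
of order $\sqrt d\,(k/e)^d$. So in high dimension random patterns are much slower to
select than monotone ones. This reverses the ordering found for $d=2$ in \cite{ADT}.

\subsection{Open problems}
Our upper bounds are sharp only as $d\to\infty$. They do not determine the constants
in any fixed dimension, and they say nothing about $d=2$. The following questions
seem more approachable.

\begin{question}
Is $\limsup_k \spat_d(k)/(k/e)^d=1+e^{-\Theta(d)}$? By Theorem~\ref{thm:typical},
this asks whether the atypical patterns can be added at exponentially small cost.
\end{question}

\begin{question}
Does $g_d^{1/d}$ converge, and if so, to which point of $[e/2,e]$?
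\end{question}

\begin{question}
Can a copy of a typical pattern in a random host of size $e^{o(d)}(k/e)^d$ be found
in time polynomial in $k$?
\end{question}

\subsection{Organization}
Section~\ref{sec:overview} sets up notation and outlines the argument.
Section~\ref{sec:criterion} reduces containment to a fractional moment estimate.
Theorems~\ref{thm:all}, \ref{thm:typical}, and~\ref{thm:online} are proved in
Sections~\ref{sec:all}, \ref{sec:typical}, and~\ref{sec:online}. Two routine lemmas
are proved in the appendix.

\section{Technical Overview}\label{sec:overview}

\subsection{Notation and conventions}
Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $|B|$ is the volume of
a box $B$. We make no attempt to optimize constants. Fix a pattern
$\pi=(<_1,\dots,<_d)$ on $[k]$.

\begin{itemize}
\item \textbf{Copies.} A tuple $x\in(\R^d)^{[k]}$ is a \emph{copy} of $\pi$ if
$x_{u,a}<x_{v,a}$ whenever $u<_av$. Its restriction to $S\subseteq[k]$ is $x_S$.

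\item \textbf{Jumps and runs.} Let $S\subseteq[k]$ be non-empty and let
$(v,a)\in S\times[d]$. The pair $(v,a)$ is \emph{initial} if $v$ is the $<_a$-least
element of $S$. Otherwise, its \emph{jump} $t(v,a)\ge1$ is the $<_a$-rank of $v$ in
$[k]$ minus that of its $<_a$-predecessor in $S$. The pair is \emph{short} if
$t(v,a)=1$ and \emph{long} if $t(v,a)\ge2$. Set
\[
 J_a(S):=\sum_{v:\,(v,a)\text{ long}}\log t(v,a),\qquad
 J(S):=\sum_{a=1}^dJ_a(S),\qquad
 N(S):=d+\#\{\text{long pairs}\}.
\]
A \emph{run} of $S$ in $<_a$ is a maximal $<_a$-interval contained in $S$. Thus
$N(S)$ is the number of pairs that are not short, and also the total number of runs.

\item \textbf{Laplacian.} Let $L_a$ be the Laplacian of the path that visits $[k]$
in the order $<_a$, and let $L:=\sum_aL_a$. The number of path edges leaving $S$ is
$\langle\one_S,L\one_S\rangle$. It is at most $2N(S)$, and it is at least $N(S)$ if
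$S\ne[k]$.

\item \textbf{Exponential variables.} If $\xi$ is exponential with mean $1$, then
\begin{equation}\label{eq:mgf}
 \log\E e^{y(\xi-1)}=-y-\log(1-y)\le y^2\qquad(|y|\le1/2).
\end{equation}

\item \textbf{Poisson hosts.} Let $\cP$ be a Poisson process of intensity $\lambda$
in a box $B$. We use two standard facts \cite{LP}. The Mecke formula states that for
$F\ge0$, summing over $j$-tuples $x$ of distinct points of $\cP$,
\[
 \E\sum_xF(x,\cP)=\lambda^j\int_{B^j}\E F(x,\cP\cup x)\,dx .
\]
The Harris inequality states that bounded decreasing functions of $\cP$ are
non-negatively correlated. Also, a Poisson variable of mean at most $n$ is at most
$n$ with probability at least $1/2$. Hence
\begin{equation}\label{eq:depoisson}
 \PP[\sigma_n\text{ avoids }\pi]\le2\,\PP[\cP\text{ avoids }\pi]
 \qquad\text{for integers } n\ge\lambda|B| .
\end{equation}
\end{itemize}

The rest of this section is motivation and is not used in the proofs.

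\subsection{Spread measures}
Scale the host to a box of volume about $k^d$, so that the counting bound corresponds
to intensity $e^{-d}$. We look for a random copy $X$ of $\pi$ such that each marginal
$X_S$ has density at most roughly
\[
 \exp\big(-(d-\eps)|S|-cJ(S)\big).
\]
The first term says that every point carries nearly the full entropy $d$. The second
makes the bound summable over $S$. Janson's inequality \cite{Janson,RW} then finds
$\pi$ at intensity $e^{-d+O(\eps)}$.

This is a continuous form of the spread condition from the theory of thresholds
\cite{FKNP}. Zhukovskii \cite{Zhukovskii} obtained sharp thresholds for regular
spanning subgraphs from a similar gain at the boundary of $S$. Second moment
arguments that become sharp in high dimension are also classical in oriented
percolation \cite{CD}.

\subsection{Balancing the entropy}
The natural choice of $X$ has independent exponential gaps between consecutive
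points in each coordinate. The logarithm of the density of $X_S$ then has the right
mean, but its variance is of order $d|S|$. If every set $S$ has a large boundary, the
gain $cJ(S)$ absorbs these fluctuations. This handles typical patterns. For a general
pattern, large sets can have very small boundary, and the same estimate loses at
least a constant factor in the intensity.

The main new step cancels these fluctuations. We generate the coordinates in stages
of geometrically decreasing size, and rescale the gaps of each stage to offset the
fluctuation of the stage before. If each element offset its own fluctuation, every
stage would cost a constant factor in volume. Instead, each element shares its
fluctuation with others through the kernel $K=(I+\delta L)^{-1}$. The variance that
survives in $S$ is then controlled by the boundary of $S$. The cost in volume is
governed by $\tr K^2/k$, which is small for every pattern because $L$ is a sum of $d$
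Laplacians of spanning paths.

\subsection{Lower bounds}
As in \cite{CKS}, the counting bound is improved by finding redundancy in the choice
of a $k$-subset. Here the redundancy comes from points that can be exchanged for a
nearby point without changing the pattern. For online algorithms, we bound the time
spent on the last elements by the volume of the set of possible completions.

\section{A criterion for containment}\label{sec:criterion}

\subsection{Summing over subsets}

\begin{lemma}\label{lem:sum}
If $\alpha\ge2$ and $\theta\ge3\cdot2^{-\alpha}$, then
\[
 \sum_{\emptyset\ne S\subseteq[k]}\exp\big(-\theta|S|-\alpha J(S)/d\big)\le k^2 .
\]
\end{lemma}

\begin{proof}
By convexity, $e^{-\alpha J(S)/d}\le d^{-1}\sum_ae^{-\alpha J_a(S)}$. For fixed $a$,
a set is determined by its $<_a$-least element and its sequence of jumps. Since
$\sum_{t\ge1}t^{-\alpha}\le1+3\cdot2^{-\alpha}\le e^\theta$, we get
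$\sum_{|S|=s}e^{-\alpha J_a(S)}\le ke^{\theta s}$. Now sum over $s\in[k]$.
\end{proof}

\subsection{Staged copies}
Let $\xi_{v,a}$, for $(v,a)\in[k]\times[d]$, be exponential variables of mean $1$.
Let $U_1,\dots,U_d$ be uniform on $[0,k^{7/8}]$. All of these are independent.

\begin{definition}[Staged copy]
Partition $[d]$ into \emph{stages} $D_1,\dots,D_r$, and let $\cF_j$ be generated by
the $\xi_{v,a}$ with $a\in D_1\cup\dots\cup D_j$. For each $j$, let
$\rho_j:[k]\to[-\frac1{100},\frac1{100}]$ be $\cF_{j-1}$-measurable. For $a\in D_j$,
define the gaps, positions, and total length
\[
 G_{v,a}:=\xi_{v,a}\,e^{\rho_j(v)},\qquad
 X_{v,a}:=U_a+\sum_{u\le_av}G_{u,a},\qquad
 T_a:=\sum_{v\in[k]}G_{v,a}.
\]
Then $X$ is almost surely a copy of $\pi$, which we call a \emph{staged copy}. Set
\[
 \cG:=\big\{|T_a-\E T_a|\le k^{7/8}\text{ for all }a\big\},\qquad
 B:=\prod_{a=1}^d\big[0,\ \E T_a+2k^{7/8}\big].
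\]
On the event $\cG$, all points of $X$ lie in $B$.
\end{definition}

Fix a non-empty $S$. For a non-initial pair $(v,a)$, let $Y_{v,a}:=X_{v,a}-X_{u,a}$,
where $u$ is the $<_a$-predecessor of $v$ in $S$. This increment is a sum of $t(v,a)$
gaps, and different increments use different gaps. So the increments with $a\in D_j$
are conditionally independent given $\cF_{j-1}$. Let $\varphi_{v,a}$ denote their
conditional densities, and put
\[
 \Phi_S:=\prod_{(v,a)\text{ non-initial}}\varphi_{v,a}(Y_{v,a}).
\]

\begin{lemma}\label{lem:density}
Every measurable $h:(\R^d)^S\to[0,\infty)$ satisfies
$\E[h(X_S)/\Phi_S]\le k^{-7d/8}\int h$.
\end{lemma}

\begin{proof}
After a linear change of variables of determinant $\pm1$, we may regard $h$ as a
function of the increments and of the $d$ values $X_{v,a}$ at initial pairs. Given
all the $\xi_{v,a}$, these $d$ values have joint density at most $k^{-7d/8}$.
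Integrating them out, it remains to show that $\E[\tilde h(Y)/\Phi_S]\le\int\tilde h$
for every non-negative function $\tilde h$ of the increments.

Condition on $\cF_{r-1}$. The factors of $\Phi_S$ from stage $r$ cancel the
conditional density of the stage-$r$ increments. So the conditional expectation is at
most the Lebesgue integral of $\tilde h$ in those variables, divided by the factors
from earlier stages. This integral is a function of the earlier increments alone.
Repeat for the stages $r-1,\dots,1$.
\end{proof}

\subsection{From fractional moments to containment}

\begin{proposition}[Containment criterion]\label{prop:criterion}
Let $100\le A\le d/2$, $p:=A/d$, $\eps\ge3\cdot2^{-A/20}/p$, and $k\ge e^{32}$.
Suppose that $\pi$ has a staged copy with $\PP[\cG]\ge3/4$ such that
\begin{equation}\label{eq:hyp}
 \frac1p\log\E\big[\Phi_S^p\,\one_\cG\big]\le 2d-(d-\eps)|S|-\frac{J(S)}{10}
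 \qquad\text{for all }S\ne\emptyset .
\end{equation}
Then \eqref{eq:tail} holds for every $n\ge e^{-d+5\eps}|B|$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a spread measure.} Let
\[
 b_S:=k^{d/8}\exp\big(-(d-3\eps)|S|-J(S)/20\big).
\]
By Markov's inequality, \eqref{eq:hyp}, and Lemma~\ref{lem:sum} with $\alpha=A/20$
and $\theta=2p\eps$,
\[
 \sum_{S\neq\emptyset}\PP[\cG\cap\{\Phi_S>b_S\}]
 \le e^{2A}k^{-A/8}\sum_{S\ne\emptyset}e^{-2p\eps|S|-pJ(S)/20}
 \le e^{2A}k^{2-A/8}\le\frac14 .
\]
Hence the event $\cG'$ that $\cG$ holds and $\Phi_S\le b_S$ for all $S$ has
probability $m\ge1/2$. Define a measure on $B^k$ by
$\nu(\cdot):=\PP[\{X\in\cdot\}\cap\cG']$. Since $\one_{\cG'}\le b_S/\Phi_S$,
Lemma~\ref{lem:density} shows that the $S$-marginal of $\nu$ has a density $f_S$ with
\begin{equation}\label{eq:spread}
 f_S\le k^{-7d/8}b_S=k^{-3d/4}\lambda^{|S|}w_S^2,
 \qquad \lambda:=e^{-d+5\eps},\quad w_S:=e^{-\eps|S|-J(S)/40}.
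\end{equation}
Lemma~\ref{lem:sum} with $\alpha=d/40$ and $\theta=\eps$ gives $\sum_Sw_S\le k^2$. We
choose $f:=f_{[k]}$ to be bounded and to vanish at tuples that are not copies of
$\pi$.

\textbf{Step 2: overlaps.} Let $\cP$ be a Poisson process of intensity $\lambda$ in
$B$. Set $Z(\cP):=\lambda^{-k}\sum_xf(x)$, the sum running over $k$-tuples of
distinct points of $\cP$. If $Z>0$, then $\cP$ contains $\pi$. Let
\[
 Z_x:=Z(\cP\cup x)-Z(\cP),\qquad \Delta:=\int\E Z_x\,\nu(dx).
\]
The variable $Z_x$ sums over the tuples $x'$ that use at least one point of $x$. Say
that $x'$ uses exactly the points $x_v$ with $v\in S$, and that these occupy the
positions $S'$ in $x'$. If $f(x)f(x')>0$, the resulting bijection $S\to S'$ preserves
$<_1$, so it is determined by $S$ and $S'$. Identify the two sets by this bijection.
The Mecke formula, applied to the remaining points of $x'$, gives
\[
 \Delta=\sum_{|S|=|S'|\ge1}\lambda^{-|S|}\int f_S\,f_{S'} .
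\]
Both densities have integral at most $1$. So $\int f_Sf_{S'}$ is at most the smaller
of their essential suprema, and hence at most the geometric mean. By
\eqref{eq:spread},
\[
 \Delta\le k^{-3d/4}\Big(\sum_Sw_S\Big)^2\le k^{4-3d/4}.
\]

\textbf{Step 3: Janson's argument.} Let $\Psi(y):=\E e^{-yZ}$ for $y\ge0$. Both $Z$
and $Z_x$ are increasing functions of $\cP$. The Mecke formula, the Harris
inequality, and Jensen's inequality give, in this order,
\[
 -\Psi'(y)=\int\E\big[e^{-yZ}e^{-yZ_x}\big]\nu(dx)
 \ge\Psi(y)\int\E e^{-yZ_x}\,\nu(dx)
 \ge\Psi(y)\,m\,e^{-y\Delta/m}.
\]
Integrating $-\Psi'/\Psi$ over $[0,\infty)$ yields
$\PP[Z=0]\le\exp(-m^2/\Delta)\le\exp(-k^{3d/4-4}/4)$. Since $d\ge200$, the
proposition follows from \eqref{eq:depoisson}.
\end{proof}

\subsection{Estimating the fractional moment}
We now reduce \eqref{eq:hyp} to a lower bound on the total fluctuation in $S$,
\[
 H_S:=\sum_{v\in S}\sum_{j=1}^r\sum_{a\in D_j}\big(\xi_{v,a}-1+\rho_j(v)\big).
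\]

\begin{lemma}[Moment bound]\label{lem:moment}
There is an absolute constant $q_0>0$ with the following property. Let $S\ne\emptyset$,
let $z\in[-1,1]^{[k]\times[d]}$ be deterministic, and let $\Gamma$ be a bounded random
variable. Suppose that on $\cG$,
\begin{equation}\label{eq:HS}
 H_S\ge\sum_{u,a}z_{u,a}(\xi_{u,a}-1)-\Gamma .
\end{equation}
Then, for $0<q=3p\le q_0$,
\[
 \frac1p\log\E\big[\Phi_S^p\,\one_\cG\big]
 \le 2d-d|S|-\frac{J(S)}{10}-\frac{N(S)}{10}
 +2q\|z\|^2+\frac1q\log\E e^{q\Gamma}.
\]
\end{lemma}

\begin{proof}
Write $N=N(S)$, and factor $\Phi_S=\Phi^{\rm long}\Phi^{\rm short}$ according to the
type of each pair.

\textbf{Long pairs.} Let $\gamma_t$ be the density of a sum of $t$ independent
exponentials of mean $1$. By Jensen's inequality, convolving a density $\varphi$ with
a probability measure does not increase $\int\varphi^{1+q}$. So for $t\ge2$,
\[
 \int\gamma_t^{1+q}\le\int\gamma_2^{1+q}=\int_0^\infty(ye^{-y})^{1+q}\,dy\le e^{-3q/2}.
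\]
The last inequality holds for all $q\le q_0$ if $q_0$ is small enough. Indeed, the
integral equals $1$ at $q=0$, and its derivative there is $-1.577\ldots$, the negative
of one plus Euler's constant. We also require $q_0\le1/25$. By Stirling's formula,
$\max\gamma_t\le(2\pi(t-1))^{-1/2}\le t^{-1/2}$, so $\int\gamma_t^{1+q}\le t^{-q/2}$.
The geometric mean of these two bounds with weights $4/5$ and $1/5$ is
$\exp(-q(1.2+0.1\log t))$.

An exponential variable of mean $\mu\ge\mu_0$ has the law of an exponential of mean
$\mu_0$ plus an independent variable. The latter is $0$ with probability $\mu_0/\mu$
and is exponential of mean $\mu$ otherwise. Taking $\mu_0=e^{-1/100}$, we see that
$\varphi_{v,a}$ is the convolution of $\mu_0^{-1}\gamma_{t(v,a)}(\cdot/\mu_0)$ with a
probability measure. For a long pair with $a\in D_j$, it follows that
\[
 \E\big[\varphi_{v,a}(Y_{v,a})^q\mid\cF_{j-1}\big]=\int\varphi_{v,a}^{1+q}
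 \le\exp\big(-q(1.19+0.1\log t(v,a))\big).
\]
There are $N-d$ long pairs. Taking conditional expectations from the last stage to
the first,
\begin{equation}\label{eq:long}
 \frac1q\log\E(\Phi^{\rm long})^q\le-1.19(N-d)-\frac{J(S)}{10}.
\end{equation}

\textbf{Short pairs.} For a short pair with $a\in D_j$ we have $Y_{v,a}=G_{v,a}$, and
so
\[
 \log\varphi_{v,a}(Y_{v,a})=-1-\big(\xi_{v,a}-1+\rho_j(v)\big).
\]
Let $Q\subseteq S\times[d]$ be the set of the $N$ pairs that are not short. Summing
over the other $d|S|-N$ pairs and using \eqref{eq:HS}, we obtain on $\cG$
\[
 \log\Phi^{\rm short}
 \le-d|S|+1.01N-H_S+\sum_{(v,a)\in Q}(\xi_{v,a}-1)
 \le-d|S|+1.01N+\Lambda+\Gamma ,
\]
where $\Lambda:=\sum_{u,a}(\one_Q(u,a)-z_{u,a})(\xi_{u,a}-1)$. The coefficients of
$\Lambda$ lie in $[-2,2]$, so \eqref{eq:mgf} gives
\begin{equation}\label{eq:lambda}
 \frac1q\log\E e^{q\Lambda}\le q\|\one_Q-z\|^2\le2qN+2q\|z\|^2 .
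\end{equation}

Apply H\"older's inequality with three equal exponents to
$(\Phi^{\rm long})^p\,e^{p\Lambda}\,e^{p\Gamma}$, and insert \eqref{eq:long} and
\eqref{eq:lambda}. The total coefficient of $N$ is $1.01+2q-1.19\le-1/10$, which
proves the lemma.
\end{proof}

\section{Arbitrary patterns}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. Bounded dimensions are covered by the
following crude estimate, which is proved in the appendix.

\begin{lemma}\label{lem:crude}
If $d\ge3$, $k\ge2$, and $n\ge2^{d+1}k^d$, then \eqref{eq:tail} holds for every
$\pi\in\Pi_k^d$.
\end{lemma}

After enlarging $C$, we may therefore assume that $d$ exceeds any given absolute
constant. Set
\begin{equation}\label{eq:params}
 A:=100\log d,\qquad p:=\frac Ad,\qquad q:=3p,\qquad
 \delta:=\frac1{120A},\qquad \eps:=\frac{25A}{\sqrt d}.
\end{equation}
Since $2^{-A/20}\le d^{-3}$, these parameters meet the numerical requirements of
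Proposition~\ref{prop:criterion}. Also $q\le q_0$.

\subsection{The sharing kernel}

\begin{lemma}\label{lem:kernel}
For every pattern, $K:=(I+\delta L)^{-1}$ is symmetric and doubly stochastic.
Moreover,
\[
 \|\one_S-K\one_S\|^2\le2\delta N(S)\quad\text{for all }S\neq\emptyset,
 \qquad\text{and}\qquad
 \tr K^2\le1+\frac k{\sqrt{\delta d}} .
\]
\end{lemma}

\begin{proof}
We have $K=\int_0^\infty e^{-y}e^{-y\delta L}\,dy$, and $e^{-y\delta L}$ is the
symmetric transition matrix of a continuous-time random walk. This proves the first
assertion. Next, $(y/(1+y))^2\le y$ for $y\ge0$. Hence $(I-K)^2\preceq\delta L$, and
\[
 \|\one_S-K\one_S\|^2\le\delta\langle\one_S,L\one_S\rangle\le2\delta N(S).
\]

The map $M\mapsto\tr(I+M)^{-1}$ is convex on positive semidefinite matrices, and
$\delta L$ is the average of the matrices $\delta dL_a$. The eigenvalues of $L_a$ are
$4\sin^2(\pi i/2k)\ge4i^2/k^2$ for $0\le i<k$. Therefore
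\[
 \tr K^2\le\tr K\le\sum_{i=0}^{k-1}\frac1{1+4\delta di^2/k^2}
 \le1+\int_0^\infty\frac{dy}{1+4\delta dy^2/k^2}\le1+\frac k{\sqrt{\delta d}} .
 \qedhere
\]
\end{proof}

\subsection{The balanced copy}
Form the stages as follows. While more than $4\sqrt d$ coordinates remain, put half
of them, rounded down, into the next stage. The coordinates left at the end form
$D_r$. The sizes $d_j:=|D_j|$ satisfy
\begin{equation}\label{eq:stages}
 d_j\ge\sqrt d,\qquad d_j\le3d_{j+1},\qquad d_r\le4\sqrt d,\qquad r\le\log_2d .
\end{equation}
For $u\in[k]$, the fluctuation of $u$ in stage $j$ is
$W_j(u):=\sum_{a\in D_j}(\xi_{u,a}-1)$. For $j<r$, let $\eta_j(u)$ be the point of
$[-\frac1{100},\frac1{100}]$ nearest to $W_j(u)/d_{j+1}$. Define
\[
 \rho_1:=0,\qquad \rho_{j+1}:=-K\eta_j\quad(1\le j<r).
\]
Since $K$ is stochastic, $|\rho_j|\le1/100$, and we have defined a staged copy.

Let $I_j(u)$ be the indicator that $\eta_j(u)\ne W_j(u)/d_{j+1}$. These indicators
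are independent over all pairs $(j,u)$. By \eqref{eq:mgf} and Markov's inequality,
$\PP[|W_j(u)|>y]\le2e^{-y^2/(4d_j)}$ for $0\le y\le d_j$. Taking
$y=d_j/300\le d_{j+1}/100$ and $c_0:=10^{-6}$, we get
\begin{equation}\label{eq:clip}
 \E I_j(u)\le2e^{-2c_0d_j}.
\end{equation}

\begin{lemma}[Cost in volume]\label{lem:volume}
For all sufficiently large $k$, uniformly in $\pi$, we have $\PP[\cG]\ge3/4$ and
$|B|\le k^d\exp\big(C_1(\log d)^{3/2}/\sqrt d\big)$, where $C_1$ is absolute.
\end{lemma}

\begin{proof}
For $a\in D_1$ we have $\E T_a=\Var T_a=k$. Now let $a\in D_{j+1}$ with $j\ge1$. The
variables $\eta_j(u)$, $u\in[k]$, are independent copies of a single variable $\eta$.
Projection onto an interval is $1$-Lipschitz, so
\[
 \Var\eta\le d_j/d_{j+1}^2\le3/d_{j+1}.
\]
Since $\E W_j(u)=0$, the Cauchy--Schwarz inequality, \eqref{eq:stages}, and
\eqref{eq:clip} give
\[
 |\E\eta|\le\frac{\E[|W_j(u)|\,I_j(u)]}{d_{j+1}}
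 \le\frac{\sqrt{2d_j}\,e^{-c_0d_j}}{d_{j+1}}\le e^{-c_0\sqrt d}.
\]
Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
\[
 \E T_a=\sum_v\E e^{\rho_{j+1}(v)}
 \le k\big(1-\E\eta+(\E\eta)^2\big)+\Var(\eta)\tr K^2
 \le k\big(1+2e^{-c_0\sqrt d}\big)+\frac{3\tr K^2}{d_{j+1}} .
\]
Stage $j+1$ has $d_{j+1}$ coordinates. Summing over all coordinates,
\[
 \log\frac{|B|}{k^d}\le2dk^{-1/8}+2de^{-c_0\sqrt d}+3r\,\frac{\tr K^2}k .
\]
The bound on $|B|$ now follows from Lemma~\ref{lem:kernel}, \eqref{eq:params}, and
\eqref{eq:stages}.

Finally, $\Var(T_a\mid\cF_j)\le2k$. The columns of $K$ sum to $1$, so changing one
value $\eta_j(u)$ changes $\E[T_a\mid\cF_j]=\sum_ve^{\rho_{j+1}(v)}$ by at most $1$.
By the Efron--Stein inequality \cite{BLM}, this conditional expectation has variance
at most $k$. Thus $\Var T_a\le3k$, and Chebyshev's inequality gives
$\PP[\cG]\ge1-3dk^{-3/4}$.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
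The balanced copy satisfies \eqref{eq:hyp}.
\end{lemma}

\begin{proof}
Fix $S\neq\emptyset$ and let $\kappa:=K\one_S$. The entries of $\kappa$ lie in $[0,1]$
and sum to $|S|$. For $j<r$ we have
\[
 d_{j+1}\eta_j(u)\le W_j(u)+d_jI_j(u).
\]
This is clear unless $W_j(u)<-d_{j+1}/100$. In that case the left side is negative,
while the right side is non-negative because $W_j(u)\ge-d_j$. By the symmetry of $K$,
\begin{align*}
 H_S&=\sum_{j\le r}\langle\one_S,W_j\rangle-\sum_{j<r}d_{j+1}\langle\kappa,\eta_j\rangle\\
 &\ge\sum_{j<r}\langle\one_S-\kappa,W_j\rangle+\langle\one_S,W_r\rangle-\Gamma,
 \qquad\text{where }\ \Gamma:=\sum_{j<r}d_j\langle\kappa,I_j\rangle .
\end{align*}
This is \eqref{eq:HS} with $z_{u,a}=\one_S(u)-\kappa(u)$ for $a\notin D_r$ and
$z_{u,a}=\one_S(u)$ for $a\in D_r$. By Lemma~\ref{lem:kernel}, \eqref{eq:params}, and
\eqref{eq:stages},
\[
 2q\|z\|^2\le2q\big(2\delta dN(S)+4\sqrt d\,|S|\big)
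 =\frac{N(S)}{10}+\frac{24A}{\sqrt d}|S| .
\]

It remains to bound the contribution of $\Gamma$. Since $d$ is large, $q\le c_0$.
By convexity, $e^{\kappa(u)y}-1\le\kappa(u)e^y$. Independence and \eqref{eq:clip}
then give
\[
 \frac1q\log\E e^{q\Gamma}
 \le\frac1q\sum_{j<r}\sum_u\kappa(u)\,e^{qd_j}\,\E I_j(u)
 \le\frac{2re^{-c_0\sqrt d}}q\,|S|\le\frac{|S|}{\sqrt d}.
\]
Substituting these two estimates into Lemma~\ref{lem:moment} proves \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemmas~\ref{lem:volume} and~\ref{lem:cancel}, Proposition~\ref{prop:criterion}
gives \eqref{eq:tail} for every pattern once
\[
 n\ge\exp\Big(5\eps+C_1\frac{(\log d)^{3/2}}{\sqrt d}\Big)\Big(\frac ke\Big)^d .
\]
As $\eps=O(\log d/\sqrt d)$, this has the required form. Universality follows from a
union bound, because $(k!)^{d-1}\exp(-k^{d/2})\to0$ for $d\ge3$.
\end{proof}

\section{Typical patterns}\label{sec:typical}

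\subsection{Upper bound}
Call $\pi$ \emph{expanding} if
\[
 d\cdot\min\{|S|,\,k-|S|\}\le400N(S)\qquad\text{for every }S\ne\emptyset .
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:expanding}
For $d\ge17$, a $1-o(1)$ fraction of the patterns in $\Pi_k^d$ are expanding.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(1)]
Let $\pi$ be expanding. Use the staged copy with a single stage and $\rho_1=0$. Then
$\PP[\cG]\to1$ and $|B|=(1+o(1))k^d$. Set
\[
 q=3p:=\min\{q_0,1/8000\},\qquad A:=pd,\qquad \eps:=3\cdot2^{-A/20}/p .
\]
Here $p$ is an absolute constant, so $100\le A\le d/2$ for large $d$, and $\eps$ is
exponentially small in $d$.

If $|S|\le k/2$, then \eqref{eq:HS} holds with $z_{u,a}=\one_S(u)$ and $\Gamma=0$.
If $|S|>k/2$, we use that $\sum_{u,a}(\xi_{u,a}-1)\ge-dk^{7/8}$ on $\cG$. Then
\eqref{eq:HS} holds with $z_{u,a}=\one_S(u)-1$ and $\Gamma=dk^{7/8}$, and
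$\Gamma\le\eps|S|$ for large $k$. In both cases
\[
 2q\|z\|^2=2qd\min\{|S|,k-|S|\}\le N(S)/10 .
\]
So Lemma~\ref{lem:moment} yields \eqref{eq:hyp}, and Proposition~\ref{prop:criterion}
gives \eqref{eq:tail} for $n\ge(e^{5\eps}+o(1))(k/e)^d$. Lemma~\ref{lem:expanding} and
a union bound complete the proof.
\end{proof}

\subsection{Lower bound for every host}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(2)]
Adding points destroys no pattern, so assume $n=\lfloor(1+e^{-16d})(k/e)^d\rfloor$.
Cut each order of $\sigma$ into $\lfloor k/6\rfloor$ intervals, called \emph{slabs},
whose sizes differ by at most one. A \emph{cell} is an intersection of $d$ slabs, one
from each order. There are at most $(k/6)^d\le n/4$ cells. Pair up the points within
each cell, leaving at most one point of each cell unpaired.

Sample $x_1,\dots,x_k$ independently and uniformly from $\sigma$. Call $i$
\emph{free} if $x_i$ is paired and no $x_j$ with $j\ne i$ shares a slab with it. Let
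$F$ be the number of free indices. Each slab contains a $(6+o(1))/k$ fraction of the
points, so
\[
 \E F\ge\frac{3k}4\Big(1-\frac{6d+o(1)}k\Big)^{k-1}\ge\frac k2\,e^{-6d}.
\]
Deleting one sample removes at most one free index and creates at most $d$. Hence
changing one sample changes $F$ by at most $d+1$. The bounded differences inequality
\cite{BLM} gives $\PP[F\le\E F-y]\le\exp(-2y^2/(k(d+1)^2))$. With $y=ke^{-6d}/4$,
\[
 \E2^{-F}\le2^{-ke^{-6d}/4}+\exp\Big(-\frac{ke^{-12d}}{8(d+1)^2}\Big)
 \le2\exp(-2e^{-16d}k).
\]

Suppose the samples are distinct. A free point is the only sample in each of its
slabs. So replacing any set of free points by their partners leaves the pattern
unchanged, and the pattern is induced by at least $2^F$ different $k$-sets. The number
of patterns in $\sigma$ is the sum, over all $k$-sets, of the reciprocal of this
multiplicity. It is therefore at most $(n^k/k!)\,\E2^{-F}$. Dividing by $(k!)^{d-1}$
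and using $n^k/(k!)^d\le\exp(e^{-16d}k)$ proves the claim.
\end{proof}

\section{Online embedding}\label{sec:online}

\begin{lemma}[Cost of the last elements]\label{lem:online}
Let $S$ consist of the last $m\ge1$ elements of $\pi$ in $<_1$. Let $t_1,t_2,\dots$
list the lengths of all runs of $S$ in the orders $<_2,\dots,<_d$. Then
\[
 \beta(\pi)\ge m^d\prod_i\Big(\frac{t_i!}{t_i^{\,t_i}}\Big)^{1/m}.
\]
\end{lemma}

\begin{proof}
Fix the positions of the first $k-m$ elements. In one coordinate $a\ge2$, the runs
of $S$ must be placed in disjoint intervals, of lengths $\ell_i$ with
$\sum_i\ell_i\le1$. The valid placements have volume $\prod_i\ell_i^{t_i}/t_i!$, where
the product is over the runs in $<_a$. This is largest at $\ell_i=t_i/m$. Multiplying
over $a$, the set of valid completions has volume at most
\[
 V:=m^{-m(d-1)}\prod_i\frac{t_i^{\,t_i}}{t_i!} .
\]

Take an online embedding with $\E\tau_k<\infty$, and set $\tau_0:=0$. Let
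$\mathcal H_v$ be the history of the stream up to time $\tau_v$, and let
$\mu_v:=\E[\tau_v-\tau_{v-1}\mid\mathcal H_{v-1}]\ge1$. For any function $h\ge0$ on
$[0,1]^{d-1}$ determined by $\mathcal H_{v-1}$, Wald's identity gives
\[
 \E\big[h(P_{\tau_v})\mid\mathcal H_{v-1}\big]
 \le\E\Big[\sum_{\tau_{v-1}<i\le\tau_v}h(P_i)\ \Big|\ \mathcal H_{v-1}\Big]
 =\mu_v\int h .
\]
Let $M:=\prod_{v\in S}\mu_v$, and let $\chi$ be the indicator that the selected points
are correctly ordered in the coordinates $2,\dots,d$. Then $\chi=1$ almost surely.
Applying the last display for $v=k,k-1,\dots,k-m+1$ gives $\E[1/M]=\E[\chi/M]\le V$.
By the AM--GM inequality and Jensen's inequality,
\[
 \E\tau_k\ge\sum_{v\in S}\E\mu_v\ge m\,\E M^{1/m}
 \ge m\,(\E[1/M])^{-1/m}\ge mV^{-1/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $\pi$ be uniformly random and take $m=\lceil0.9k\rceil$. In each order $<_a$ with
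$a\ge2$, the ranks of $S$ form a uniformly random $m$-subset of $[k]$. For fixed $t$,
the number of its runs of length at least $t$ has mean $(0.1\cdot0.9^{t-1}+o(1))m$ and
variance $O(k)$. Since
$\log t\ge(\one_{t\ge2}+\one_{t\ge4}+\one_{t\ge8})\log2$, with probability $1-o(1)$
\[
 \frac1{2m}\sum_i\log(2\pi t_i)
 \ge\frac{d-1}{20}\Big(\log(2\pi)+(0.9+0.9^3+0.9^7)\log2-o(1)\Big)\ge0.16(d-1).
\]
We have $t!/t^t\ge\sqrt{2\pi t}\,e^{-t}$ and $\sum_it_i=m(d-1)$. So
Lemma~\ref{lem:online} gives
\[
 \beta(\pi)\ge e\,(0.9k/e)^d\,e^{0.16(d-1)}\ge e^{d/20}(k/e)^d .
\]

Next take $m=\lceil k/2\rceil$, and let $S$ alternate with its complement in each of
$<_2,\dots,<_d$. All runs have length $1$, so $\beta(\pi)\ge(k/2)^d$. The lower bounds
on $\beta(\pi)/n_c(\pi)$ and on $g_d$ now follow from Theorem~\ref{thm:all}.

For the upper bound, divide $[0,1]^{d-1}$ into cubes of side $1/k$, and embed each
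element at the next arrival in the cube indexed by its ranks. This shows
$\beta(\pi)\le k^d$ for every $\pi$, while $n_c(\pi)\ge(k/e)^d$ by
\eqref{eq:counting}.
\end{proof}

\appendix
\section{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
We scan along shifted threads, as in \cite{HK}. Let $\cP$ be a Poisson process of
intensity $1$ in $[0,4k]\times[0,2k]^{d-1}$, a box of volume $2^{d+1}k^d$. Divide the
box into tubes parallel to the first axis, with unit cubes as cross-sections, indexed
by $[2k]^{d-1}$.

For a shift $y\in[k]^{d-1}$, assign to $v\in[k]$ the tube indexed by $y$ plus the
vector of ranks of $v$ in $<_2,\dots,<_d$. Process the elements in the order $<_1$,
each time taking the first point of the assigned tube that lies beyond the previous
point. The $k$ tubes are distinct, so the failure probability is the probability that
a sum of $k$ independent exponentials of mean $1$ exceeds $4k$. This is at most
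$2^ke^{-2k}\le e^{-k}$.

Finner's inequality \cite{Finner} states that if events are determined by independent
variables, and each variable is used by at most $k$ events, then the probability of
their intersection is at most the $k$th root of the product of their probabilities.
Each tube is used by at most $k$ shifts. So all $k^{d-1}$ shifts fail with probability
at most $\exp(-k^{d-1})$. The lemma follows from \eqref{eq:depoisson}, since
$k^{d-1}-k^{d/2}\ge\log2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expanding}]
Generate $\pi$ from $d$ independent uniform orders on $[k]$. For a non-empty proper
subset $S$, comparing with the number of edges leaving $S$ gives
$N(S)\ge N([k]\setminus S)/2$. It therefore suffices to show that, with probability
$1-o(1)$, every $S$ of size $1\le s\le k/2$ has $N(S)\ge ds/200$.

At most $\binom si\binom ki$ subsets of $[k]$ of size $s$ have exactly $i$ runs. Using
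$\sum_{i\le y}\binom\ell i\le(e\ell/y)^y$ with $y=s/100$, the probability that a fixed
$S$ has at most $s/100$ runs in one order is at most
\[
 \frac{(10^4e^2k/s)^{s/100}}{(k/s)^s}\le(s/k)^{s/2}.
\]
Here we used $(10^4e^2)^{1/100}<2^{0.49}\le(k/s)^{0.49}$. This probability is zero
when $s<100$.

If $N(S)<ds/200$, then $S$ has at most $s/100$ runs in at least half of the orders.
The probability that this happens for some $S$ is at most
\[
 \sum_{100\le s\le k/2}\Big(\frac{ek}s\Big)^s2^d\Big(\frac sk\Big)^{sd/4}
 \le\sum_{100\le s\le k/2}\Big(\frac sk\Big)^{s(d/4-d/100-3)}
 \le\sum_{100\le s\le k/2}\Big(\frac sk\Big)^s=o(1).\qedhere
\]
\end{proof}

\end{document}
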